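\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=29mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\PB}{\overline{\mathbb P}}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\dist}{dist}

\title[A sharp quantitative Erd\H{o}s similarity theorem]
{A sharp quantitative Erd\H{o}s similarity theorem for null sequences with ratios bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A75, 28A80, 42B25}
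\keywords{Erd\H{o}s similarity conjecture, lacunary sequence, Dini condition,
Marcinkiewicz integral, probabilistic construction}

\begin{document}

\begin{abstract}
Let $(a_n)$ be a positive null sequence with $\liminf a_{n+1}/a_n>0$.
Jiang and Xi found compact sets $E\subset[0,1]$ of nearly full measure
that omit infinitely many terms of every affine copy $(x+sa_n)$. We
determine how far from $E$ these terms can be forced to lie, and how
numerous they can be forced to be. If $\varphi$ is nondecreasing and
$\int_0^1\varphi(u)\,du/u=\infty$, then $E$ can be chosen so that
$\sum_n\varphi(\dist(x+sa_n,E)/a_n)=\infty$ for all $x$ and all
$s\ne0$. For any $\varepsilon_N\to0$, every copy can also be made to
omit $\varepsilon_NN$ terms with $a_n\ge2^{-N}$, for infinitely many
$N$. Both statements are optimal for lacunary sequences. Up to a null
set of centers $x$, a single set $E$ serves all sequences at once. We
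also characterize the lacunary sequences for which the first statement
holds.
\end{abstract}

\maketitle

\section{Introduction}

Write $m$ for Lebesgue measure. A set $A\subset\R$ is called
\emph{measure universal} if each measurable set of positive measure
contains $x+sA$ for some $x\in\R$ and $s\ne0$. Finite sets have this
property, and Erd\H{o}s~\cite{Erdos} conjectured that infinite sets
never do; see the survey~\cite{JLM}. Jiang and Xi~\cite{JX} proved the
conjecture for positive null sequences satisfying
\begin{equation}\label{eq:hyp}
 \liminf_{n\to\infty}\frac{a_{n+1}}{a_n}>0.
\end{equation}
Given such a sequence, or countably many of them, they construct a
compact set $E\subset[0,1]$ of measure close to one that omits
infinitely many terms of each affine copy.

We ask how many terms can be omitted, how far from $E$ they can be
kept, and to what extent $E$ must depend on the sequence. For a
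nonempty compact set $E$ and $x,s\in\R$, put
\[
 d_n=\frac{\dist(x+sa_n,E)}{a_n},\qquad
 O_N=\#\{n:a_n\ge2^{-N},\ d_n>0\},\qquad
 D_J=\#\{n:d_n>2^{-J}\}.
\]
A \emph{gauge} is a nondecreasing function
$\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$. It is a
\emph{Dini gauge} if $\int_0^1\varphi(u)\,du/u<\infty$. Our main result
is as follows.

\begin{theorem}\label{thm:main}
Let $\eta\in(0,1)$, let $\varphi$ be a gauge that is not Dini, and let
$\varepsilon_N\to0$ and $\omega_J\to\infty$ be positive sequences.
There is a compact set $E\subset[0,1]$ with $m(E)>1-\eta$ such that,
for every positive null sequence satisfying~\eqref{eq:hyp}, the
following hold for almost every $x\in\R$ and every $s\ne0$:
\begin{enumerate}
\item[(a)] $\sum_n\varphi(d_n)=\infty$;
\item[(b)] $O_N\ge\varepsilon_NN$ for infinitely many $N$;
\item[(c)] $D_J\ge J/(\log J)^{\omega_J}$ for all large $J$.
\end{enumerate}
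Moreover, for any countable family of such sequences, $E$ has a compact
subset of measure greater than $1-\eta$ for which \textup{(a)--(c)}
hold for each member of the family, every $x\in\R$, and every $s\ne0$.
\end{theorem}

Taking $\varphi=\mathbf 1_{(0,\infty)}$ in the last assertion gives
Theorem~1.1 and Corollary~6.1 of~\cite{JX}.

Call $(a_n)$ \emph{lacunary} if $0<a_{n+1}\le qa_n$ for some $q<1$ and
all $n$. Our second theorem shows that (a) and (b) are best possible
for every lacunary sequence, that the exponent of $J$ in (c) is
correct, and that the null set of centers is unavoidable when $E$ is
chosen before the sequence.

\begin{theorem}\label{thm:sharp}
Let $E\subset\R$ be compact with $m(E)>0$.
\begin{enumerate}
\item[(i)] If $(a_n)$ is lacunary, $\varphi$ is a Dini gauge, and
$s\ne0$, then $\sum_n\varphi(d_n)<\infty$ and $\liminf_JD_J/J=0$ for
almost every $x\in E$.
\item[(ii)] If $(a_n)$ is lacunary, then $O_N=o(N)$ for almost every
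$(x,s)\in E\times\R$.
\item[(iii)] For every density point $x$ of $E$ there is a positive
sequence with $a_{n+1}/a_n\to1/2$ and $x+a_n\in E$ for all $n$.
\end{enumerate}
\end{theorem}

When $E$ may depend on the sequence, we can also identify the exact
hypothesis for (a). The \emph{scale} of $a>0$ is the integer $k$ with
$2^{-k}\le a<2^{1-k}$. A scale is \emph{occupied} if it is the scale of
some $a_n$. Consider the condition
\begin{equation}\label{eq:banach}
 \lim_{J\to\infty}\frac1J\max_{v\in\Z}
 \#\{\text{occupied scales in }(v,v+J]\}>0.
\end{equation}
The limit exists by subadditivity. This condition is weaker
than~\eqref{eq:hyp} and permits arbitrarily fast decay.

\begin{theorem}\label{thm:class}
For a lacunary sequence the following are equivalent.
\begin{enumerate}
\item[(1)] Condition~\eqref{eq:banach} holds.
\item[(2)] For every gauge $\varphi$ that is not Dini and every
$\eta\in(0,1)$, there is a compact $E\subset[0,1]$ with $m(E)>1-\eta$
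such that $\sum_n\varphi(d_n)=\infty$ for all $x\in\R$ and $s\ne0$.
\end{enumerate}
The implication from \textup{(1)} to \textup{(2)} holds for every
positive null sequence.
\end{theorem}

These theorems do not settle Erd\H{o}s's conjecture. For $2^{-n^2}$,
say, Theorem~\ref{thm:class} shows that statement (2) is false, but it
does not decide whether the sequence is measure universal.

The case $a_{n+1}/a_n\to1$ of the conjecture is due to
Falconer~\cite{Falconer} and Eigen~\cite{Eigen}.
Kolountzakis~\cite{Kolountzakis} and Chleb\'ik~\cite{Chlebik} treated
sets containing large finite subsets with subexponentially small
relative gaps, and Bourgain~\cite{Bourgain} treated sums of three
infinite sets. Mooroogen and Yavicoli~\cite{MY} derived both results
from one entropy estimate, and Yavicoli~\cite{Yavicoli} proved the
conjecture for uncountable analytic sets. Geometric sequences were
first handled in the OpenAI manuscripts~\cite{OAdyadic,OAgeometric};
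see~\cite{IY} for an exposition. For an arbitrary infinite set,
Kolountzakis~\cite{Kolountzakis} excluded almost every dilation, and
Kulkarni and Mora Cu\'ellar~\cite{KM} refined the size of the
exceptional set. In those results the avoiding set depends on the
pattern. In the first part of Theorem~\ref{thm:main} it does not, and
the exceptional parameter is the center.

Burgin and Yip~\cite{BY} studied polynomial and analytic images under
gap conditions that exclude lacunary sequences. In the opposite
direction, Feng, Lai and Xiong~\cite{FLX} showed that a lacunary
sequence has a bi-Lipschitz image in every set of positive measure.
Theorem~\ref{thm:sharp}(iii) is an elementary form of their
observation. Corollary~\ref{cor:perturbed} below locates the boundary
between their result and that of~\cite{JX} in terms of summability of
the relative errors. Theorem~\ref{thm:sharp}(i) is a discrete version
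of Marcinkiewicz's theorem on the distance
function~\cite[Chapter~I, \S2.3]{Stein}, and is proved in the same way.

The basic mechanism of our construction comes
from~\cite{OAdyadic,OAgeometric}, as adapted in~\cite{JX}. It consists
of random selectors on nested windows, one terminal test shared by all
levels, and a union bound over dilations that involves only a local
grid. The removal of a neighborhood of the exceptional centers also
appears in these papers. They use one successful level to obtain one
omitted term. We show that a positive proportion of the levels succeed
at the same center, and that each of them omits a number of terms
proportional to its length. We also attach the windows to scales rather
than to terms, which allows a sampling argument to remove the
dependence on the sequence. All proofs are given in full.

\subsection{Outline of the proof}
A random stopping rule assigns a dyadic interval to each point, and we
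select this interval with probability $\tau$. The rule passes through
levels with geometrically decreasing step lengths $r$. At a given
center, each level independently has a fixed probability of reading $M$
zeros in a row. When this happens, a fixed proportion of $Mr$ scales
supply independent tests, while only $8^r$ dilations have to be
examined. For large $M$, every dilation then has $r$ terms at relative
distance at least $2^{-3r}$ from the complement of the hitting set.

The cost in measure is $O(\tau)$ however many levels there are. The
gain is a fixed proportion of $\sum_r r\varphi(2^{-3r})$, and this is
the condensed form of the Dini integral.

\section{Occupied scales and hitting sets}\label{sec:reduction}

Intervals of scales and of levels will always be intervals of integers.

\begin{lemma}\label{lem:scales}
If a positive null sequence satisfies~\eqref{eq:hyp}, there are an
integer $L$ and occupied scales $k_1<k_2<\cdots$ with
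$2\le k_{i+1}-k_i\le L$.
\end{lemma}

\begin{proof}
Take $L\ge2$ with $a_{n+1}\ge2^{1-L}a_n$ for large $n$. The scale of
$a_n$ tends to infinity, and eventually it increases by at most $L-1$
at each step. Hence any $L-1$ consecutive large integers include an
occupied scale. Start from a large occupied $k_1$ and choose $k_{i+1}$
in $[k_i+2,k_i+L]$.
\end{proof}

A \emph{pattern} is a family $b=(b_k)_{k\in S}$, where $S\subset\Z$ is
finite and contains no two consecutive integers, and $b_k$ has scale
$k$. Given $\tau\in(0,1)$, put
\begin{equation}\label{eq:parameters}
 M=\lceil40\tau^{-2}\rceil,\qquad p=2^{-M},\qquad r_h=(M+1)^h.
\end{equation}
Given also $1\le h_0\le h_1$, we call the integers $h\in[h_0,h_1]$
\emph{levels} and put $N=r_{h_1+1}$.

For a bounded open set $H$, a pattern $b$, a center $x$, and
$\lambda\in\{1,2\}$, let $\Gamma_\lambda(H,b,x)$ be the set of levels
$h$ such that
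\begin{equation}\label{eq:good}
 \#\bigl\{k\in S:\dist(x+tb_k,\R\setminus H)\ge\lambda2^{-k-2r_h}\bigr\}
 \ge r_h\qquad\text{for all }t\in[1,2].
\end{equation}
The centers satisfying~\eqref{eq:good} form a closed set, so all events
considered below are measurable. Let $\mu_p$ be the law of a random set
containing each level independently with probability $p$. A family of
sets of levels is \emph{increasing} if it is closed under taking
supersets.

\begin{proposition}\label{prop:hitting}
Let $\tau\in(0,1)$, let $h_0$ be sufficiently large in terms of $\tau$,
and let $h_1\ge h_0$. Let $\cG$ be an increasing family with
$\mu_p(\cG)\ge1-\tau$. Then there is a bounded open set $H$ with
$m(H)\le4\tau$ such that
\[
 m\{x\in[0,1):\Gamma_1(H,b,x)\notin\cG\}\le3\tau
\]
for every pattern $b$ whose set of scales $S\subset(N,2N]$ satisfies
\begin{equation}\label{eq:dense}
 \#\bigl(S\cap(v,v+Mr_h]\bigr)\ge\tau Mr_h
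 \quad\text{whenever $h$ is a level and }(v,v+Mr_h]\subset(N,2N].
\end{equation}
\end{proposition}

The proof occupies Sections~\ref{sec:rule}--\ref{sec:sampling}. To
apply the proposition, fix a gauge $\varphi$ that is not Dini, and set
\[
 w_h=\min\{1,r_h\varphi(2^{-3r_h})\},\qquad W=\sum_{h=h_0}^{h_1}w_h.
\]
We have $\int_0^\infty\varphi(2^{-v})\,dv=\infty$, and the integral
over $[3r_h,3r_{h+1}]$ is at most $3Mr_h\varphi(2^{-3r_h})$. Therefore
$W\to\infty$ as $h_1\to\infty$. Since $w_h\le1$, Chebyshev's inequality
gives
\begin{equation}\label{eq:chebyshev}
 \mu_p\Bigl\{\Gamma:\sum_{h\in\Gamma}w_h<\frac{pW}2\Bigr\}\le\frac4{pW}.
\end{equation}

\begin{lemma}\label{lem:terms}
Let $e\in\Z$ satisfy $|e|<r_{h_0}$, and let $b$ be a pattern of the form
$b_k=2^ea_{n(k)}$. Suppose that $E\cap H=\varnothing$ and
$s\in[2^e,2^{e+1}]$. For each $h\in\Gamma=\Gamma_1(H,b,x)$, at least
$r_h$ of the indices $n=n(k)$ satisfy $d_n>2^{-3r_h}$. Moreover,
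\[
 \sum_n\varphi(d_n)\ge\frac12\sum_{h\in\Gamma}w_h.
\]
\end{lemma}

\begin{proof}
Apply~\eqref{eq:good} with $t=2^{-e}s$. As $a_{n(k)}<2^{1-k-e}$, each
$k$ counted there has $d_{n(k)}>2^{e-1-2r_h}\ge2^{-3r_h}$. Choose
exactly $r_h$ such indices for each $h\in\Gamma$. Since
$\sum_{h'<h}r_{h'}\le r_h/2$, at least half of them were not chosen at
a lower level. These contribute at least $w_h/2$ to the series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from
Proposition~\ref{prop:hitting}]
For each $j\ge1$ we use the proposition with
$\tau=\tau_j=\eta2^{-j-4}$. All parameters depend on $j$, which we
display only when needed. Choose an integer $\ell$ with
$(1-p)^\ell\le\tau/3$. Put $\ell_h=\lceil(2/p)\log h\rceil$, and choose
$C$ with $3(M+1)^{\ell_h}\le h^C$ for all $h\ge2$.

First choose $h_0$ for every $j$. We take it large enough for the
proposition, and so that $\ell_h\le h/2$ for $h\ge2h_0$ and
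$\sum_{h\ge2h_0}h^{-2}\le\tau/3$. We also arrange that $J_j=3r_{2h_0}$
is strictly increasing in $j$, and that $\omega_J\ge C$ for $J\ge J_j$.
Next choose $h_1\ge2h_0+\ell$ so large that
\[
 pW\ge\max\{2j,12/\tau\},\qquad
 3\varepsilon_{3N}\le(M+1)^{-\ell},\qquad 3N>J_{j+1}.
\]
Let $\cG_j$ consist of the sets $\Gamma$ of levels such that
\begin{enumerate}
\item[(A)] $\sum_{h\in\Gamma}w_h\ge j$;
\item[(B)] $\Gamma$ meets $(h_1-\ell,h_1]$;
\item[(C)] $\Gamma$ meets $(h-\ell_h,h]$ for every $h\in[2h_0,h_1]$.
\end{enumerate}
This family is increasing. Each condition fails with
$\mu_p$-probability at most $\tau/3$. For (A) this
is~\eqref{eq:chebyshev}, for (B) it is the choice of $\ell$, and for
(C) it follows from $(1-p)^{\ell_h}\le h^{-2}$. Let $H_j$ be the
resulting open set, and define
\begin{equation}\label{eq:E}
 E=[0,1]\setminus\bigcup_{j\ge1}\bigl(H_j\cup(1-H_j)\bigr).
\end{equation}
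Then $E$ is compact, $E=1-E$, and $m(E)\ge1-8\sum_j\tau_j=1-\eta/2$.

Now let $(a_n)$ satisfy~\eqref{eq:hyp}. If $x\notin E$, then
$d_n\to\infty$. This gives (a) and (c), and (b) follows from
Lemma~\ref{lem:scales}. It remains to consider almost every
$x\in[0,1)$. By symmetry we may assume $s>0$, and by taking a countable
union of null sets we may restrict $s$ to one interval $[2^e,2^{e+1}]$.

Apply Lemma~\ref{lem:scales} to $(2^ea_n)$. Choosing one term at each
scale $k_i\in(N_j,2N_j]$ gives a pattern $b^{(j)}$. For large $j$ it
satisfies~\eqref{eq:dense}, since $\tau_j\to0$ and $M_j\to\infty$, and
we also have $|e|<r_{h_0}$. By the Borel--Cantelli lemma, almost every
$x\in[0,1)$ satisfies $\Gamma_1(H_j,b^{(j)},x)\in\cG_j$ for all large
$j$. Fix such an $x$ and any $s\in[2^e,2^{e+1}]$, and apply
Lemma~\ref{lem:terms}.

By (A), $\sum_n\varphi(d_n)\ge j/2$ for all large $j$, which proves
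(a). The terms used in $b^{(j)}$ satisfy $a_n\ge2^{-2N-e}\ge2^{-3N}$.
Hence (B) gives
\[
 O_{3N}\ge r_{h_1-\ell+1}=N(M+1)^{-\ell}\ge3N\varepsilon_{3N},
\]
which proves (b). Finally, let $J_j\le J<J_{j+1}$, and choose
$h\in[2h_0,h_1]$ with $3r_h\le J<3r_{h+1}$. Then $h\le\log J$, and (C)
gives
\[
 D_J\ge r_{h-\ell_h+1}>\frac{J}{3(M+1)^{\ell_h}}
 \ge\frac J{h^C}\ge\frac J{(\log J)^{\omega_J}}.
\]
This proves (c).

For a countable family of sequences, cover all the exceptional centers
by an open set $V$ with $m(V)<\eta/2$, and replace $E$ by
$E\setminus V$. The numbers $d_n$ can only increase, so (a)--(c)
persist for $x\notin V$. A center $x\in V$ lies outside the new compact
set, and for such centers we have already checked (a)--(c).
\end{proof}

\section{Dyadic intervals and a stopping rule}\label{sec:rule}

\subsection{The random set}
Fix $\tau$, $h_0$ and $h_1$. For $z\in[0,1)$, let $I_v(z)$ be the
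interval $[i2^{-v},(i+1)2^{-v})$ containing $z$. We call $v$ its
\emph{generation}. To every dyadic interval $I\subset[0,1)$ of
generation at most $N$, attach two random bits $\xi(I)$ and $\zeta(I)$
with
\[
 \PP(\xi(I)=1)=\tfrac12,\qquad \PP(\zeta(I)=1)=\tau.
\]
All these bits are independent.

A point $z$ passes through the levels in the order
$h_1,h_1-1,\ldots,h_0$, starting from $v_{h_1}(z)=0$. At level $h$ it
reads the bits
\[
 \xi\bigl(I_{v_h(z)+ir_h}(z)\bigr),\qquad i=1,\ldots,M,
\]
in order, and stops at the first one, or after the last bit if all are
zero. Let $v_{h-1}(z)$ be the last generation read, and put
$\kappa(z)=v_{h_0-1}(z)$. Level $h$ advances the generation by at most
$Mr_h=r_{h+1}-r_h$. Therefore
\begin{equation}\label{eq:span}
 \kappa(z)<v_{h-1}(z)+r_h,\qquad v_h(z)+Mr_h\le N-r_h.
\end{equation}

All points of $I_{\kappa(z)}(z)$ read the same bits, so these
\emph{final intervals} partition $[0,1)$. Let $B$ be the union of the
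final intervals $I$ with $\zeta(I)=1$, and let $B^+$ be the union of
their open concentric triples. The partition depends only on $\xi$.
Thus $\EE\,m(B)=\tau$, and
\begin{equation}\label{eq:measure}
 m(B^+)\le3,\qquad \EE\,m(B^+)\le3\tau,\qquad
 \dist(z,\R\setminus B^+)\ge2^{-\kappa(z)}\quad(z\in B).
\end{equation}

\subsection{Long and stable levels}
Let $\PB$ be the product of $\PP$ with Lebesgue measure on the centers
$x\in[0,1)$, and write $v_h=v_h(x)$. Call level $h$ \emph{long} if $x$
reads $M$ zeros there. Call it \emph{stable} if
\[
 x+2^{-v-h}\in I_v(x)\qquad\text{for }v=v_h+ir_h,\quad0\le i<M.
\]

\begin{lemma}\label{lem:long}
Under $\PB$, the set of long levels has law $\mu_p$, and level $h$ is
unstable with probability at most $M2^{-h}$.
\end{lemma}

\begin{proof}
For fixed $x$, each bit read belongs to an interval that has not been
used before. Hence the levels are long independently, each with
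probability $2^{-M}$. The law of $v_h$ is the same for all $x$, so
$v_h$ and $x$ are independent under $\PB$. For fixed $v$, the centers
with $x+2^{-v-h}\notin I_v(x)$ have measure $2^{-h}$. Sum over the $M$
values of $i$.
\end{proof}

\subsection{Windows}
Fix a pattern $b$ and a level $h$, and write $r=r_h$. The
\emph{windows} of this level are the intervals of scales
\[
 [v+h+2,\,v+r],\qquad v=v_h+ir,\quad0\le i<M.
\]
Let $S_h$ be the set of $k\in S$ that lie in a window. For $k\in S_h$,
let $v(k)$ be the corresponding value of $v$, and put $y_k(t)=x+tb_k$.

\begin{lemma}\label{lem:separation}
Suppose that level $h$ is stable, and let $t\in[1,2]$. Then
$y_k(t)\in I_{v(k)}(x)$ for all $k\in S_h$. The intervals
\[
 C_k(t)=I_{v(k)+r}(y_k(t)),\qquad k\in S_h,
\]
are pairwise disjoint, and none of them contains $x$.
\end{lemma}

\begin{proof}
Write $v=v(k)$. We have
\[
 2^{-v-r}\le2^{-k}\le tb_k<2^{2-k}\le2^{-v-h}.
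\]
The upper bound and stability give $y_k(t)\in I_v(x)$. The lower bound
gives $x\notin C_k(t)$.

Let $k<k'$ belong to $S_h$, so that $k\le k'-2$. If $v(k')=v$, then
\[
 y_k(t)-y_{k'}(t)>2^{-k}-2^{1-k'}\ge2^{1-k'}>2^{-v-r},
\]
and $C_k(t)$, $C_{k'}(t)$ are different intervals of one generation. If
$v(k')>v$, then $C_{k'}(t)\subset I_{v(k')}(x)\subset I_{v+r}(x)$, and
the last interval is disjoint from $C_k(t)$.
\end{proof}

\section{Independent tests and all dilations}\label{sec:tests}

Fix a pattern $b$ with $S\subset(0,N]$. Call level $h$ \emph{dense} if
\[
 \#\bigl(S\cap(v_h,v_h+Mr_h]\bigr)\ge\tau Mr_h.
\]
For fixed $x$, let $\cF_x$ be the finite $\sigma$-field generated by
the bits $\xi(I)$ with $x\in I$. It determines the numbers $v_h$, and
it determines which levels are long, stable or dense. We assume from
now on that $h_0$ is so large that $h+1\le\tau r_h/2$ for all
$h\ge h_0$.

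\begin{lemma}\label{lem:level}
Fix $x$, and condition on an atom of $\cF_x$ on which level $h$ is
long, stable and dense. Then $h\notin\Gamma_2(B^+,b,x)$ has conditional
probability at most $2^{-r_h}$.
\end{lemma}

\begin{proof}
Write $r=r_h$. The windows leave out $M(h+1)$ scales of
$(v_h,v_h+Mr]$, so
\[
 \tau Mr/2\le\#S_h\le Mr.
\]
For $k\in S_h$, let $T_k(t)$ be the indicator of the event that
$\xi(C_k(t))=1$ and $y_k(t)\in B$. Put $Z(t)=\sum_{k\in S_h}T_k(t)$.

By Lemma~\ref{lem:separation}, $y_k(t)$ and $x$ read the same bits up
to generation $v(k)$. Since level $h$ is long for $x$, the next bit
read by $y_k(t)$ belongs to level $h$, and it is $\xi(C_k(t))$. If this
bit is one, then $v_{h-1}(y_k(t))=v(k)+r$, and~\eqref{eq:span} gives
\begin{equation}\label{eq:local}
 v(k)+r\le\kappa(y_k(t))<v(k)+2r.
\end{equation}
By~\eqref{eq:measure} and $k>v(k)$, the equality $T_k(t)=1$ therefore
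implies
\[
 \dist(y_k(t),\R\setminus B^+)\ge2\cdot2^{-k-2r}.
\]
So it is enough to bound the probability that $Z(t)<r$ for some $t$.

First fix $t$. On the given atom, $T_k(t)$ depends only on bits
attached to dyadic subintervals of $C_k(t)$. By
Lemma~\ref{lem:separation}, these collections of bits are disjoint and
are unaffected by the conditioning. Hence the $T_k(t)$ are
conditionally independent. Each equals one with probability $\tau/2$,
because $\xi$ determines the final interval and $\zeta$ is independent
of $\xi$. Markov's inequality for $2^{-Z(t)}$ shows that $Z(t)<r$ has
conditional probability at most
\begin{equation}\label{eq:fixed-t}
 2^r(1-\tau/4)^{\#S_h}\le2^r\exp(-\tau^2Mr/8)\le2^{-4r},
\end{equation}
by the choice of $M$ in~\eqref{eq:parameters}.

Now let $t$ vary. By~\eqref{eq:local}, for every outcome in the atom,
$T_k(t)$ depends on $t$ only through $I_{v(k)+2r}(y_k(t))$. This
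interval is a right-continuous step function of $t$. It has at most
$4^r$ jumps in $(1,2]$, since $b_k<2^{-v(k)}$. Thus every value of $Z$
on $[1,2]$ is attained at $t=1$ or at a jump point for some $k$. These
points are the same for all outcomes in the atom, and their number is
at most
\[
 1+Mr4^r\le r^24^r\le8^r.
\]
Summing~\eqref{eq:fixed-t} over them completes the proof.
\end{proof}

\begin{proposition}\label{prop:random}
Let $h_0$ be sufficiently large in terms of $\tau$. For every pattern
$b$ with $S\subset(0,N]$, with $\PB$-probability at least $1-\tau$,
all levels that are both long and dense belong to $\Gamma_2(B^+,b,x)$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:long} and~\ref{lem:level}, the probability of
failure is at most
\[
 \sum_{h\ge h_0}\bigl(M2^{-h}+2^{-r_h}\bigr)\le(M+1)2^{1-h_0}.\qedhere
\]
\end{proof}

\section{One set for all patterns}\label{sec:sampling}

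We now place many independent copies of $B^+$ side by side, so that
averaging over the center replaces averaging over the random bits. We
use Hoeffding's inequality~\cite{Hoeffding}: the average of $n$
independent variables with values in $[0,3]$ exceeds its mean by more
than $\tau$ with probability at most $\exp(-2n\tau^2/9)$.

\begin{proof}[Proof of Proposition~\ref{prop:hitting}]
Call a pattern $c$ with set of scales $S\subset(0,N]$ \emph{rounded} if
$N+S$ satisfies~\eqref{eq:dense} and each $c_k$ is a multiple of
$2^{-2N}$. There are at most $4^{N^2}$ rounded patterns. For such a
pattern all levels are dense, by~\eqref{eq:span}. Since $\cG$ is
increasing, Lemma~\ref{lem:long} and Proposition~\ref{prop:random} show
that
\[
 F(B^+,c)=m\{x\in[0,1):\Gamma_2(B^+,c,x)\notin\cG\}
\]
has mean at most $2\tau$.

Let $B_i^+$, $0\le i<2^N$, be independent copies of $B^+$. If $h_0$ is
large, then
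\[
 (4^{N^2}+1)\exp(-2^{N+1}\tau^2/9)<1.
\]
By Hoeffding's inequality and~\eqref{eq:measure}, we can fix an outcome
for which
\begin{equation}\label{eq:sample}
 2^{-N}\sum_im(B_i^+)\le4\tau,\qquad
 2^{-N}\sum_iF(B_i^+,c)\le3\tau\quad\text{for all rounded }c.
\end{equation}
Put $H=\bigcup_i2^{-N}(i+B_i^+)$. This is a bounded open set with
$m(H)\le4\tau$.

Let $b$ be a pattern as in the proposition. For $k\in S-N$, let $c_k$
be $2^Nb_{N+k}$ rounded down to a multiple of $2^{-2N}$. Then $c_k$ has
scale $k$, and $c$ is a rounded pattern. For $t\in[1,2]$ and every
level $h$,
\[
 |tc_k-t2^Nb_{N+k}|\le2^{1-2N}\le2^{-k-2r_h}.
\]
Consequently, for $x\in[0,1)$,
\[
 \Gamma_2(B_i^+,c,x)\subset\Gamma_1\bigl(H,b,2^{-N}(i+x)\bigr).
\]
As $\cG$ is increasing, the second inequality in~\eqref{eq:sample}
gives the required bound.
\end{proof}

\section{Optimality and the exact hypothesis}

\subsection{Upper bounds}
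For a lacunary sequence, let $\beta(J)$ be the largest number of terms
whose scales lie in an interval of $J$ integers. The number of terms at
any one scale is bounded. Hence $\beta(J)=O(J)$, and $\beta(J)=o(J)$
if~\eqref{eq:banach} fails.

\begin{lemma}\label{lem:first-moment}
Let $(a_n)$ be lacunary and let $E$ be compact and nonempty. Let
$c\ge1$ be an integer and $0<|s|\le2^{c-1}$. Then, for $J\ge1$,
\[
 \int_ED_J\,dx\le m(U)\,\beta(J+c),\qquad
 U=\{y:0<\dist(y,E)\le|s|a_1\}.
\]
\end{lemma}

\begin{proof}
If $x\in E$ and $d_n>2^{-J}$, then $y=x+sa_n$ belongs to $U$ and
\[
 |s|^{-1}\dist(y,E)\le a_n<2^J\dist(y,E).
\]
For a given $y$, at most $\beta(J+c)$ indices $n$ satisfy these
inequalities. Change variables from $x$ to $y$ for each $n$, and sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) For $x\in E$ we have $d_n\le|s|$, and therefore
\[
 \sum_n\varphi(d_n)\le\varphi(|s|)D_1
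 +\sum_{i\ge0}\varphi\bigl(2^{-2^i}\bigr)D_{2^{i+1}}.
\]
The Dini condition gives $\sum_i2^i\varphi(2^{-2^i})<\infty$. By
Lemma~\ref{lem:first-moment}, the right side is integrable over $E$.
Next apply the lemma to a tail of the sequence. Since $E$ is compact,
$m(U)$ tends to zero as the starting index of the tail grows. Thus
$\int_ED_J\,dx=o(J)$, and Fatou's lemma gives $\liminf D_J/J=0$ almost
everywhere on $E$.

(ii) Suppose that $a_{n+1}\le qa_n$. Take a Schwartz function $K$ with
$\widehat K=1$ on $[-1,1]$, and put
\[
 K_n(y)=a_n^{-1}K(y/a_n),\qquad g_n=\mathbf1_E-\mathbf1_E*K_n,\qquad
 F_n(x,s)=g_n(x+sa_n).
\]
Let $\psi$ be a Fej\'er kernel with $\widehat\psi$ supported in
$[q-1,1-q]$. It is integrable and positive almost everywhere. The $F_n$
are uniformly bounded, both pointwise and in $L^2(\psi(s)\,dx\,ds)$.
For $n<k$ their inner product in this space is
\[
 \int\widehat{g_n}(u)\,\overline{\widehat{g_k}(u)}\,
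 \widehat\psi\bigl(u(a_k-a_n)\bigr)\,du=0,
\]
because $\widehat{g_n}(u)=0$ for $|u|\le1/a_n$ and
$a_n-a_k\ge(1-q)a_n$. We now use Rajchman's classical argument. The
average $T^{-1}\sum_{n\le T}F_n$ has squared norm $O(1/T)$, so it tends
to zero almost everywhere along the squares. By boundedness, it does so
along all $T$.

If $x$ is a density point of $E$, then for every $s$,
\[
 |1-\mathbf1_E*K_n(x+sa_n)|
 \le\int|K(s-z)|\,\mathbf1_{\R\setminus E}(x+a_nz)\,dz\longrightarrow0.
\]
Thus, for almost every $(x,s)\in E\times\R$, only $o(T)$ of the first
$T$ terms lie outside $E$. The condition $a_n\ge2^{-N}$ forces
$n=O(N)$, so $O_N=o(N)$.

(iii) At a density point, $\dist(x+2^{-n},E)=o(2^{-n})$. Let $x+a_n$ be
a point of $E$ nearest to $x+2^{-n}$, and discard finitely many terms.
\end{proof}

\subsection{Positive density of scales}
Under~\eqref{eq:banach}, some levels may fail to be dense. We choose
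the starting scale so that these levels carry little weight.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Suppose first that $(a_n)$ is lacunary and~\eqref{eq:banach} fails.
Choose integers $J_i\ge2^i$ with $\beta(J_i+1)\le2^{-i}J_i$, and define
\[
 \varphi(u)=\sum_{i\ge1}J_i^{-1}\mathbf1_{\{u>2^{-J_i}\}}.
\]
Each summand contributes $\log2$ to the Dini integral, so $\varphi$ is
not Dini. For any compact $E$ of positive measure and $s=1$,
Lemma~\ref{lem:first-moment} gives
\[
 \int_E\sum_n\varphi(d_n)\,dx=\sum_iJ_i^{-1}\int_ED_{J_i}\,dx<\infty.
\]
Hence (2) fails.

Conversely, let $(a_n)$ be any positive null sequence
satisfying~\eqref{eq:banach}, and let $\varphi$ be a gauge that is not
Dini. Then~\eqref{eq:banach} also holds for the occupied scales of one
parity, with limit $\theta>0$, say. We claim that for all $e\in\Z$,
$j\ge1$ and $0<\tau\le\theta/2$ there are an open set $H$ and a
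measurable set $X$ with $m(H)+m(X)\le6\tau$ such that
\begin{equation}\label{eq:claim}
 \sum_n\varphi(d_n)\ge j\quad\text{if}\quad
 E\cap H=\varnothing,\quad x\in[0,1)\setminus X,\quad s\in[2^e,2^{e+1}].
\end{equation}

Shift the scales of the chosen parity by $-e$ and keep the positive
ones. This gives a set $\Sigma$ of scales occupied by $(2^ea_n)$.
Choose a term $b_k$ of that sequence at each scale $k\in\Sigma$. The
function $\gamma(J)=\max_v\#(\Sigma\cap(v,v+J])$ is subadditive, so
$\gamma(J)\ge\theta J$ and $\gamma(J)/J\to\theta$. Put
$\delta=\tau p/16$. Take $h_0$ large enough for
Proposition~\ref{prop:random}, with $r_{h_0}>|e|$, and with
$\gamma(J)\le(1+\delta)\theta J$ for all $J\ge r_{h_0}$. Take $h_1$
with $pW\ge\max\{8j,4/\tau\}$. Finally, choose an interval $Q$ of
positive integers with
\[
 \#Q\ge N/(\delta\theta),\qquad \#(\Sigma\cap Q)\ge\theta\,\#Q.
\]
For $u\in Q$, let $b^u$ be the pattern $(2^ub_{u+k})$ indexed by
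$k\in(\Sigma-u)\cap(0,N]$.

Fix an interval $K\subset(0,N]$ of $J\ge r_{h_0}$ integers. Apart from
the first $N$ elements of $Q$, every element of $Q$ belongs to $u+K$
for exactly $J$ values $u\in Q$. Thus $\#(\Sigma\cap(u+K))$ has average
at least $(1-\delta)\theta J$ over $u\in Q$, and it never exceeds
$(1+\delta)\theta J$. It is therefore smaller than $\theta J/2$ for at
most a proportion $4\delta$ of the $u\in Q$. Apply this with
$K=(v_h,v_h+Mr_h]$, which does not depend on $u$, and average with
respect to $\PB$. We find $u\in Q$ for which the sum of $w_h$ over the
levels that are not dense for $b^u$ has mean at most $4\delta W$. This
sum exceeds $pW/4$ with probability at most $16\delta/p=\tau$.

Combine this with~\eqref{eq:chebyshev}, Lemma~\ref{lem:long} and
Proposition~\ref{prop:random}. With $\PB$-probability at least
$1-3\tau$,
\[
 \sum_{h\in\Gamma_2(B^+,b^u,x)}w_h\ge\frac{pW}4\ge2j.
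\]
Let $X'$ be the random set of centers in $[0,1)$ where this fails.
By~\eqref{eq:measure}, some outcome has $m(B^+)+m(X')\le6\tau$. Put
\[
 H=\bigcup_{0\le i<2^u}2^{-u}(i+B^+),\qquad
 X=\bigcup_{0\le i<2^u}2^{-u}(i+X').
\]
Then~\eqref{eq:claim} follows from Lemma~\ref{lem:terms}.

Use the claim for all $e$ and $j$, with
$\tau=\min\{\theta/2,\eta2^{-|e|-j-6}\}$. As in~\eqref{eq:E}, remove
all the sets $H$ and $1-H$ from $[0,1]$. Their total measure is at most
$9\eta/16$. By the Borel--Cantelli lemma and symmetry, the series
diverges for almost every $x\in[0,1]$ and every $s\ne0$. Remove in
addition an open neighborhood of the exceptional centers, of measure
less than $\eta/4$. For centers outside the resulting compact set we
have $d_n\to\infty$, so (2) holds.
\end{proof}

\subsection{Perturbed copies}
The Dini criterion can be restated as an exact universality threshold.

\begin{corollary}\label{cor:perturbed}
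Let $(a_n)$ be a lacunary sequence satisfying~\eqref{eq:banach}, and
let $\varphi$ be a gauge. Every measurable set of positive measure
contains a sequence
\[
 x+(s+e_n)a_n\quad(n\ge1),\qquad s\ne0,\quad e_n\to0,\quad
 \sum_n\varphi(|e_n|)<\infty,
\]
if and only if $\varphi$ is a Dini gauge.
\end{corollary}

\begin{proof}
If such a sequence lies in a compact set $E$, then $|e_n|\ge d_n$. So
the Dini condition is necessary, by Theorem~\ref{thm:class}. If it
holds, pass to a compact subset $E$ of positive measure. Take $s=1$ and
a density point $x\in E$ at which the series in
Theorem~\ref{thm:sharp}(i) converges. Points of $E$ nearest to $x+a_n$
then have $|e_n|=d_n\to0$.
\end{proof}

For example, take $a_n=2^{-n}$ and a gauge equal to
$(\log\frac1u)^{-1}(\log\log\frac1u)^{-\alpha}$ for small $u>0$. The
perturbed copies exist in every set of positive measure exactly when
$\alpha>1$.

Two questions remain. Theorem~\ref{thm:sharp}(i) shows that the factor
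$(\log J)^{\omega_J}$ in Theorem~\ref{thm:main}(c) cannot be replaced
by a constant, but we do not know how slowly it may grow. More
importantly, we have not determined which gauges can be forced to give
a divergent series when~\eqref{eq:banach} fails. For
$\varphi=\mathbf1_{(0,\infty)}$, this is Erd\H{o}s's problem itself.

\end{document}
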